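\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\VV}{\mathbb V}
\newcommand{\UU}{\mathbb U}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\calO}{\mathcal O}
\newcommand{\calK}{\mathcal K}
\newcommand{\calL}{\mathcal L}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calC}{\mathcal C}
\newcommand{\calD}{\mathcal D}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\bfa}{\mathbf a}
\newcommand{\x}{\times}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Ort}{\mathrm{O}}
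\newcommand{\IC}{\mathrm{IC}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\IndCoh}{IndCoh}
\DeclareMathOperator{\Perf}{Perf}

\begin{document}

\title[$D$-modules on $\Gr_{\GL(2)}$]
{A short proof of the Braverman--Finkelberg theorem on $D$-modules on $\Gr_{\GL(2)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braverman and Finkelberg gave a Langlands dual description of the $D$-modules on the affine Grassmannian of $\GL(2)$ that are equivariant against a character of $\CC(\!(z)\!)^\x$. We give a short proof of their theorem which uses neither purity, nor equivariant localization, nor a Kostant slice. The main point is that the action of the Weyl group forces the relevant dg-algebra to be both formal and commutative.
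\end{abstract}
\maketitle

\section{Introduction and statement of the results}

\subsection{General notation}
The ground field is $\CC$, and derived categories are regarded as dg-categories. Put $\calO=\CC[\![z]\!]$ and $\calK=\CC(\!(z)\!)$. We write $D(Y)$ for the derived category of all $D$-modules on $Y$, and we indicate equivariance by a subscript. For holonomic complexes we use the language of sheaves: constant sheaf $\CC_Y$, stalks, and so on.

Fix a two-dimensional vector space $\VV$ and put $G=\GL(\VV)$. For a reductive group $H$, the derived category of its algebraic representations is denoted by $\Rep(H)$. If $A$ is a $G$-equivariant dg-algebra, then $\Perf^G(A)$ is the thick subcategory of the derived category of equivariant $A$-modules generated by the modules $A\otimes V$, where $V$ is a finite-dimensional representation of $G$.

\subsection{The coherent side}\label{coherent}
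Let $S=\Sym(\VV^*)\otimes\Sym(\VV[-2])$ be the ring of functions on $\VV\x\VV^*[2]$. Its invariants are $S^G=\CC[q]$, where $q$ is the natural pairing, of degree $2$. Let $\calZ$ be the zero locus of $q$.

Koszul duality (cf.~\cite[Sections 5 and 12]{AG}) identifies the category $\IndCoh((\VV\x\VV[-1])/G)$ with the derived category of $G$-equivariant $S$-modules, and its subcategory $\Coh$ with $\Perf^G(S)$. As in~\cite{BF}, this identification is part of the formulation of the theorem: the subscript $\calZ$ singles out the modules on whose cohomology $q$ acts locally nilpotently.

\subsection{The theorem}
Braverman and Finkelberg conjectured a description of $D(\Gr_{\GL(n)})$ by ind-coherent sheaves on a stack of chains of local systems on the punctured disc. For $n=2$ both sides live over the stack of local systems of rank one, and the main result of their paper~\cite[Theorem 1.8]{BF} matches the fibers. To state it, let $x\in\calK^\x$ act on $\Gr_{\GL(2)}$ by the matrix $\eta(x)=\operatorname{diag}(x,1)$. Let $D^b_{\calK^\x}(\Gr_{\GL(2)})$ consist of the equivariant complexes which, on each connected component, are bounded, have coherent cohomology and have finite-dimensional support.

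\begin{thm}\label{main}
\begin{enumerate}
\item For every non-trivial character $D$-module $\calL$ on $\calK^\x$ there is a $t$-exact equivalence $D_{\calK^\x,\calL}(\Gr_{\GL(2)})\simeq\Rep(G)$.
\item There is an equivalence
\[D^b_{\calK^\x}(\Gr_{\GL(2)})\simeq\Coh((\VV\x\VV[-1])/G).\]
\item The compact objects of $D_{\calK^\x}(\Gr_{\GL(2)})$ are exactly the objects of $D^b_{\calK^\x}(\Gr_{\GL(2)})$ which the equivalence \textup{(2)} sends into $\Coh_\calZ$. The equivalence between the compact objects extends to an equivalence
\[D_{\calK^\x}(\Gr_{\GL(2)})\simeq\IndCoh_\calZ((\VV\x\VV[-1])/G).\]
\end{enumerate}
\end{thm}

\subsection{Earlier proofs}
The main difficulty is in (2). The proof in~\cite{BF} has four steps. One computes the equivariant cohomology of the IC-sheaves as a module over the cohomology of the Grassmannian. One shows, by purity and localization, that cohomology is fully faithful on these sheaves. One proves a parallel statement for restriction to a slice on the coherent side. Finally one obtains formality from Frobenius weights, as in~\cite[Section 6]{BeFi}.

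Assertion (2) has since become the first case of two families of equivalences, for $\GL(N-1)\subset\GL(N)$ in~\cite{BFGT} and for $\SO(N-1)\subset\SO(N)$ in~\cite{BFT}. See also \cite{CY} for formality in the case of symmetric varieties and \cite{Dev} for spherical varieties of rank one. To our knowledge, formality comes from purity in all these works.

\subsection{The present proof}
We replace the four steps by one observation. The category in (2) is $\Perf^G(A)$ for a dg-algebra $A$, and $H^*(A)$ is known as a representation because the IC-sheaves are constant. Put $W=H^1(A)$. The obstructions to mapping the polynomial ring $\Sym W$ to $A$ are equivariant maps $\Lambda^rW\to H^2(A)$, $r\geq2$. They must also commute with the Weyl group of $\PGL(2)$, and this forces them to vanish. The only product that we ever compute is the self-intersection of a point on $\PP^1$.

For (3) we show that compactness and the support condition are both equivalent to $\dim\Ext^*(\calF,\calF)<\infty$. So (3) needs no information on how the equivalence (2) was built.

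\medskip\noindent
{\bf Remarks.}
Our proof of (1) is the argument of~\cite[Section 2]{BF}, with the matrix computation replaced by the triangle inequality in a tree. The use of the algebra $A$ goes back to~\cite{ABG}. In the present setting it appears in~\cite{BFGT,BFT}, and \cite{BFT} contains the description of $W$ as a representation of $\SO(2)\x\SL(2)$. Proving formality by showing that obstruction spaces vanish is a classical method; see~\cite{ST}, and see~\cite{Sei} for the use of a symmetry group to cut such spaces down. The objects $\calF/\bfa$ of Section~\ref{sec3} are modelled on the example of $B\Gm$ in~\cite{DrGa}. What we believe to be new is the use of the Weyl group in place of weights.

No result of~\cite{BF} is used below. Apart from the usual formalism of $D$-modules and dg-categories, we quote only the abelian geometric Satake equivalence, the Barr--Beck--Lurie theorem and the Koszul property of the exterior algebra.

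\section{Proof of Theorem \ref{main}(1)}

We begin with some geometry which serves for all three assertions. Nilpotents are ignored, since $D$-modules do not see them.

\subsection{Reduction to $\PGL(2)$}
Let $\Gr=\Gr_{\PGL(2)}$, with base point $o$ and neutral component $\Gr^\ev$. We have $\calK^\x=\calO^\x\x z^\ZZ$, and $\eta(z)^\ZZ$ permutes the components of $\Gr_{\GL(2)}$ simply transitively. The neutral one is isomorphic to $\Gr^\ev$. Hence
\[D_{\calK^\x,\calL}(\Gr_{\GL(2)})=D_{\calO^\x,\calL}(\Gr^\ev)\]
for every $\calL$, and likewise for $D^b$. Moreover, $\calL$ is trivial if its restriction to $\calO^\x$ is. Put $t=\eta(z)\in\PGL(2,\calK)$, $\calO^\x_0=\calO^\x$, and $\calO^\x_n=1+z^n\calO$ for $n>0$.

The points of $\Gr$ are the vertices of the Bruhat--Tits tree. Let $d$ be the distance in this tree, and set
\[B_n(x)=\{y\in\Gr\mid d(x,y)\leq n,\ d(x,y)\equiv n \bmod 2\}.\]
This is a translate of the $n$-dimensional spherical Schubert variety $B_n(o)$. In particular $B_1(x)\simeq\PP^1$.

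The vertices $t^mo$, $m\in\ZZ$, form a line fixed by $\calO^\x$. Let $X_{n,m}$ be the set of vertices whose distance to this line is $n$ and is attained at $t^mo$. For $n>0$ the sphere of radius $n$ about $o$ is $\PP^1(\calO/z^n)$, and $X_{n,0}$ consists of its points $(u:1)$ with $u$ invertible. Thus the $\calO^\x$-orbits on $\Gr$ are the varieties
\[X_{n,m}=t^mX_{n,0}\simeq\calO^\x/\calO^\x_n,\qquad n\geq0,\ m\in\ZZ.\]
The orbit $X_{n,m}$ has dimension $n$, so its closure is $t^mB_n(o)$. It lies in $\Gr^\ev$ if and only if $n\equiv m\bmod2$.

\subsection{The action of $\Rep(G)$}
The geometric Satake equivalence~\cite{MV} is a monoidal equivalence between finite-dimensional representations of $\SL(\VV)$ and $\PGL(2,\calO)$-equivariant perverse sheaves on $\Gr$. It takes $\Sym^n\VV$ to the IC-sheaf $\IC^n$ of $B_n(o)$. Through it $\Rep(\SL(\VV))$ acts on $D(\Gr)$ by right convolution, and this action commutes with the left action of $\PGL(2,\calK)$.

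On $D_{\calO^\x,\calL}(\Gr)$ the translations by the powers of $t$ give a commuting action of the category $\Rep(\Gm)$ of $\ZZ$-graded complexes. Write
\[G=(\Gm\x\SL(\VV))/\{\pm1\}.\]
The irreducible representations of $G$ are the spaces $V_{n,m}=\Sym^n\VV$, $n\equiv m\bmod2$, on which the center $\Gm$ acts with weight $m$. So $V_{1,1}=\VV$ and $V_{1,-1}=\VV^*$. We obtain an action of $\Rep(G)$ on $D_{\calO^\x,\calL}(\Gr^\ev)$ with
\[\calF\star V_{n,m}=t^m\calF\star\IC^n.\]
The following fact is well known (cf.~\cite{Lu}).

\begin{lem}\label{constant}
We have $\IC^n=\CC_{B_n(o)}[n]$. Consequently, for a holonomic complex $\calF$, the stalk of $\calF\star\IC^n$ at $x$ is $R\Gamma(B_n(x),\calF)[n]$.
\end{lem}

\begin{proof}
This is clear for $n\leq1$. Assume it up to some $n\geq 1$. The stalk of $\IC^n\star\IC^1=\IC^{n+1}\oplus\IC^{n-1}$ at $x$ is $H^*(B_1(x)\cap B_n(o))[n+1]$. The intersection is $\PP^1$ for $x\in B_{n-1}(o)$, and is a point for all other $x\in B_{n+1}(o)$. Hence $\IC^{n+1}[-n-1]$ is a sheaf on $B_{n+1}(o)$ with one-dimensional stalks. Its canonical section is non-zero on a dense set, so it has a non-zero germ everywhere and trivializes the sheaf.
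\end{proof}

\subsection{Standard objects}
Suppose now that $\calL$ is non-trivial, and let $k\geq1$ be the least integer such that $\calL$ is trivial on $\calO^\x_k$. For $n<k$ the category $D_{\calO^\x,\calL}(X_{n,m})$ is zero. For $n\geq k$ it is the derived category of vector spaces, because the stabilizer $\calO^\x_n$ is pro-unipotent. In the latter case let $\calL_{n,m}$ be the irreducible equivariant $D$-module on $X_{n,m}$, and let $\Delta_{n,m}$ and $\nabla_{n,m}$ be its $!$- and $*$-extensions to $\Gr$. The boundary of $X_{k,0}$ consists of orbits of dimension less than $k$. Therefore $\Delta_{k,0}=\nabla_{k,0}$.

\begin{lem}\label{clean}
We have $\Delta_{k,0}\star\IC^n\simeq\Delta_{k+n,0}$ and $\nabla_{k,0}\star\IC^n\simeq\nabla_{k+n,0}$.
\end{lem}

\begin{proof}
The second formula is Verdier dual to the first one for $\calL^{-1}$. By Lemma~\ref{constant}, the stalk of $\Delta_{k,0}\star\IC^n$ at $x$ is $R\Gamma_c(Y,\calL_{k,0})[n]$, where $Y=X_{k,0}\cap B_n(x)$. If $x\in X_{k+n,0}$, then $Y$ is a single point and the stalk is $\CC[k+n]$. For any other $x$ we claim that $Y$ is stable under $\calO^\x_{k-1}$. The stalk is then an $(\calO^\x_{k-1},\calL)$-equivariant complex on a point, so it vanishes, and the lemma follows.

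Let $y\in Y$ and let $p$ be its neighbor in $X_{k-1,0}$. Since $\calO^\x_{k-1}$ fixes $p$, every $y'\in\calO^\x_{k-1}y$ is adjacent to $p$. If the path from $y$ to $x$ goes through $p$, then $d(y',x)\leq d(y,x)\leq n$. Otherwise $x\in X_{k+d(y,x),0}$, so $d(y,x)\neq n$. By parity $d(y,x)\leq n-2$, and again $d(y',x)\leq n$. Thus $y'\in Y$.
\end{proof}

\subsection{End of the proof}
Put $\calF=\Delta_{k,k}$, an object on $\Gr^\ev$. Lemma~\ref{clean} gives
\[\calF\star V_{n,m}\simeq\Delta_{k+n,k+m}\simeq\nabla_{k+n,k+m},\]
and every orbit of dimension $\geq k$ in $\Gr^\ev$ occurs here exactly once. These objects corepresent the $!$-restrictions to the orbits, so they are compact generators of $D_{\calO^\x,\calL}(\Gr^\ev)$. By adjunction, $\RHom(\Delta_\alpha,\nabla_\beta)$ is $\CC$ for $\alpha=\beta$ and is zero otherwise. Hence $V\mapsto\calF\star V$ is an equivalence $\Rep(G)\to D_{\calO^\x,\calL}(\Gr^\ev)$. It is $t$-exact, since $\Delta_\alpha\simeq\nabla_\alpha$ lies in the heart. \qed

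\section{Proof of Theorem \ref{main}(2)}

\subsection{The algebra $A$}
Let $\calC=D^b_{\calO^\x}(\Gr^\ev)$, and let $\delta\in\calC$ be the skyscraper at $o$. Each Schubert variety consists of finitely many orbits, and their stabilizers are connected. So $\calC$ is generated by the IC-sheaves of the orbit closures, which by Lemma~\ref{constant} are the objects
\[\delta\star V_{n,m}=\CC_{t^mB_n(o)}[n].\]
Let $A$ be the inner endomorphism algebra of $\delta$. This is the algebra in $\Rep(G)$ defined by
\[\RHom_G(V,A)=\RHom(\delta\star V,\delta)\]
for finite-dimensional $V$.

The functor $\Rep(G)\to\operatorname{Ind}\calC$, $V\mapsto\delta\star V$, takes compact generators to compact generators. Its right adjoint is therefore continuous and conservative, and it is $\Rep(G)$-linear because $\Rep(G)$ is rigid. The Barr--Beck--Lurie theorem~\cite[Theorem 4.7.3.5]{HA} says that such a right adjoint identifies $\operatorname{Ind}\calC$ with modules over the resulting monad, which here is $A\otimes-$. Since $\calC$ is idempotent complete, we get
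\begin{equation}\label{BB}
\calC\simeq\Perf^G(A),\qquad\delta\star V\mapsto A\otimes V.
\end{equation}

\subsection{The Weyl group}
Let $w=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\in\PGL(2)$. We have $w^2=1$ and $wo=o$, and $w\eta(x)w^{-1}=\eta(x)^{-1}$ in $\PGL(2,\calK)$. Thus the dihedral group $\langle t\rangle\rtimes\langle w\rangle$ acts on the stack $\calO^\x\backslash\Gr$. It acts by left translations, so it commutes with the action of $\Rep(\SL(\VV))$.

It follows that $\langle w\rangle=\ZZ/2$ acts on the triple formed by the monoidal category $\Rep(G)$, its module $\operatorname{Ind}\calC$, and the object $\delta$. The action on $\Rep(G)$ comes from the involution of $G$ which inverts $\Gm$ and fixes $\SL(\VV)$. The equivariant structure on $\delta$ is the natural one on a constant sheaf. Inner endomorphisms are functorial in such triples. Hence $A$ is an algebra in $\Rep(G)^{\ZZ/2}=\Rep(\Gamma)$, where
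\[\Gamma=G\rtimes\ZZ/2=(\Ort(2)\x\SL(\VV))/\{\pm1\},\qquad\Ort(2)=\Gm\rtimes\ZZ/2.\]
We represent $A$ by an ordinary dg-algebra on which $\Gamma$ acts by automorphisms; see~\cite[Section 4.1.8]{HA}.

Let $\UU$ be the standard representation of $\Ort(2)$. It has a basis $u_+,u_-$ of weights $\pm1$, interchanged by $w$. Let $\eps=\Lambda^2\UU$ be the sign character. Write $H^*_{\calO^\x}(\mathrm{pt})=\CC[\bfa]$, with $\deg\bfa=2$.

\begin{lem}\label{character}
For every $i\in\ZZ$ there is an isomorphism of $\Gamma$-modules
\[H^i(A)\simeq\bigoplus_{\substack{n+2j=i\\ n,j\geq0}}\Sym^n\VV\otimes\Sym^n\UU\otimes\eps^{\otimes j}.\]
\end{lem}

\begin{proof}
The multiplicity space of $V_{n,m}$ in $H^*(A)$ is $\Ext^*(\CC_{t^mB_n(o)}[n],\delta)$. By adjunction it is $\CC[\bfa][-n]$ if $o\in t^mB_n(o)$, that is, if $|m|\leq n$, and it is zero otherwise. This proves the formula as one of $G$-modules.

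A representation of $\Ort(2)$ is determined by its weights together with the action of $w$ on the zero weight space. So it remains to consider $m=0$. In degree $n+2j$ the multiplicity space of $V_{n,0}$ is spanned by $\bfa^j\rho$, where $\rho\colon\CC_{B_n(o)}\to\delta$ is the restriction map. This map is $\PGL(2,\calO)$-equivariant, hence $w$-invariant, while $w\bfa=-\bfa$. So $w$ acts by $(-1)^j$. It acts in the same way on $(u_+u_-)^{n/2}\otimes\eps^{\otimes j}$.
\end{proof}

Put $W=H^1(A)=\VV\otimes\UU$. As a $G$-module it is $\VV\oplus\VV^*$. The next lemma is the key point. It would be false for $r=2$ and $r=4$ with $G$ in place of $\Gamma$.

\begin{lem}\label{vanishing}
We have $\Hom_\Gamma(\Lambda^rW,H^2(A))=0$ for all $r\geq2$.
\end{lem}

\begin{proof}
By Lemma~\ref{character},
\[H^2(A)=(\Sym^2\VV\otimes\Sym^2\UU)\oplus\eps.\]
On the other hand,
\[\Lambda^2W=(\Sym^2\VV\otimes\eps)\oplus\Sym^2\UU,\qquad\Lambda^3W\simeq W,\qquad\Lambda^4W=\CC.\]
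The zero weight vector $u_+u_-$ is fixed by $w$, so $\Sym^2\UU$ does not contain $\eps$. Hence none of these three modules has a constituent in common with $H^2(A)$.
\end{proof}

\subsection{Formality}
Let $R=\Sym W$, with $W$ in degree $1$ and zero differential. We stress that $R$ is an ordinary polynomial ring: its generators commute.

We use the standard free resolution $Q$ of $R$, the cobar construction of the exterior coalgebra. It is the free associative algebra on the spaces $\Lambda^rW$, $r\geq1$, \emph{all placed in degree $1$}. Its differential is given on generators by the comultiplication
\[\partial\colon\Lambda^rW\to\bigoplus_{0<s<r}\Lambda^sW\otimes\Lambda^{r-s}W.\]
The Koszul property of the exterior algebra~\cite{Pr} says that the projection $Q\to R$, which kills the generators with $r\geq2$, is a quasi-isomorphism.

\begin{prop}\label{map}
There is a $\Gamma$-equivariant homomorphism of dg-algebras $f\colon Q\to A$ which induces the identity of $W$ on $H^1$.
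\end{prop}

\begin{proof}
We use repeatedly that $\Gamma$-modules are completely reducible. Define $f$ on $\Lambda^1W$ by an equivariant choice of cocycles. Let $r\geq2$, and suppose that $f$ is defined and commutes with the differentials on the subalgebra generated by the $\Lambda^sW$ with $s<r$. Then $f\partial$ maps $\Lambda^rW$ equivariantly to the $2$-cocycles of $A$. By Lemma~\ref{vanishing} its image consists of coboundaries. Define $f\colon\Lambda^rW\to A^1$ to be an equivariant lift of $f\partial$ along the differential of $A$.
\end{proof}

\begin{prop}\label{iso}
The homomorphism $\phi=H^*(f)\colon R\to H^*(A)$ is an isomorphism.
\end{prop}

\begin{proof}
The right-hand side in Lemma~\ref{character} is the Cauchy decomposition of $\Sym^i(\VV\otimes\UU)$. So $R$ and $H^*(A)$ have the same finite dimension in each degree, and it suffices to show that $\phi$ is injective. View $R$ as the ring of functions on the space $\VV^*\otimes\UU^*$ of $2\x2$ matrices. The $G$-invariants of degree $2$ are spanned by the determinant $\det$.

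We first check that $\phi(\det)$ is not nilpotent. We have $\delta\star\VV=\CC_P[1]$, where $P=tB_1(o)$ is a projective line through $o$. The composition of the Gysin map and the restriction map
\[\delta\to\CC_P[2]\to\delta[2]\]
is the equivariant Euler class of $T_oP$, which is $\pm\bfa$. Under \eqref{BB} these two maps become maps of free modules $A\to A\otimes\VV[1]\to A[2]$, so their matrix entries lie in $H^1(A)=W$. Hence $\bfa$ belongs to $W\cdot W=\phi(\Sym^2W)$. Taking $G$-invariants, we see that $\phi(\det)$ is a non-zero multiple of $\bfa$. It is not nilpotent, because $H^*(A)^G=\Ext^*(\delta,\delta)=\CC[\bfa]$.

By the Nullstellensatz, the zero set of the ideal $\ker\phi$ therefore contains an invertible matrix. This set is stable under $\SL(\VV)$ and under dilations, so it contains all invertible matrices. These are dense, and thus $\ker\phi=0$.
\end{proof}

\subsection{End of the proof}
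The quasi-isomorphisms $A\leftarrow Q\to R$ and \eqref{BB} give $\calC\simeq\Perf^G(R)$. It remains to change the grading. Decompose an equivariant dg-module over $R$ as $M=\bigoplus_jM_j$ by the weights of the center of $G$, and replace it by $\bigoplus_jM_j[-j]$. The generators $\VV\subset R$ now act with degree $2$, and the generators $\VV^*$ with degree $0$. They anticommuted with the old differential. The shift multiplies the differential on $M_j$ by $(-1)^j$, so they commute with the new one. Thus we obtain an equivariant dg-module over $S$.

This operation is invertible, and it takes $R\otimes V_{n,m}$ to $S\otimes V_{n,m}[-m]$. Hence $\calC\simeq\Perf^G(S)$, which is $\Coh((\VV\x\VV[-1])/G)$ by Subsection~\ref{coherent}. \qed

\section{Proof of Theorem \ref{main}(3)}\label{sec3}

Put $\calD=D_{\calO^\x}(\Gr^\ev)$. We characterize the two subcategories in question by the same intrinsic condition.

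\begin{lem}\label{compact}
The category $\calD$ is compactly generated. An object $\calF\in\calD$ is compact if and only if $\calF\in\calC$ and $\dim\Ext^*(\calF,\calF)<\infty$.
\end{lem}

\begin{proof}
Since $\calO^\x_1$ is pro-unipotent, $\calD$ is a full subcategory of $D_{\Gm}(\Gr)$. For $\calF\in\calC$ let $\calF/\bfa\in\calC$ be the cone of $\bfa\colon\calF[-2]\to\calF$. The Gysin triangle of the $\Gm$-torsor $\Gr\to\Gm\backslash\Gr$ gives
\begin{equation}\label{gysin}
\RHom_\calD(\calF/\bfa,\calG)\simeq\RHom_{D(\Gr)}(\calF,\calG)[1],\qquad\calG\in\calD.
\end{equation}
On the right $\calF$ is a bounded holonomic complex supported on a projective variety. So \eqref{gysin} commutes with direct sums in $\calG$, and it is finite-dimensional for $\calG\in\calC$. In particular $\calF/\bfa$ is compact.

These objects generate $\calD$. Indeed, suppose that $\calG$ is right orthogonal to all of them, and let $j\colon X\hookrightarrow\Gr^\ev$ be an orbit. Taking $\calF=j_!\CC_X$ in \eqref{gysin}, we get $R\Gamma(X,j^!\calG)=0$. By equivariance the complex underlying $j^!\calG$ is $\CC_X\otimes E$ for some complex of vector spaces $E$, so it is zero. This holds for every orbit, and hence $\calG=0$.

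The compact objects therefore form the thick subcategory generated by the objects $\calF/\bfa$. So they lie in $\calC$ and have finite-dimensional $\Ext^*$ into every object of $\calC$.

Conversely, let $\calF\in\calC$ and $\dim\Ext^*(\calF,\calF)<\infty$. For large $r$ the morphism $\bfa^r\colon\calF[-2r]\to\calF$ vanishes, so $\calF$ is a direct summand of its cone. This cone is an iterated extension of shifts of $\calF/\bfa$. Hence $\calF$ is compact.
\end{proof}

\begin{lem}\label{support}
An object $M\in\Perf^G(S)$ is supported on $\calZ$ if and only if $\dim\Ext^*(M,M)<\infty$.
\end{lem}

\begin{proof}
Multiplication by $q^r$ is an element of $\Ext^{2r}(M,M)$. If $\Ext^*(M,M)$ is finite-dimensional, then this element vanishes for large $r$, and so $q^r$ kills $H^*(M)$.

Conversely, suppose that $M$ is supported on $\calZ$. The $S$-module $H^*(M)$ is finitely generated, so it is killed by a power of $q$. For finite-dimensional $V$, the space
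\[\Ext^*(S\otimes V,M)=(V^*\otimes H^*(M))^G\]
is finitely generated over $S^G=\CC[q]$ by Hilbert's theorem. It is killed by a power of $q$, so it is finite-dimensional. Since $M$ lies in the thick subcategory generated by the modules $S\otimes V$, the same is true of $\Ext^*(M,M)$.
\end{proof}

\subsection{End of the proof}
By Lemmas \ref{compact} and~\ref{support}, the equivalence (2) identifies the compact objects of $\calD$ with $\Coh_\calZ$. The category $\IndCoh_\calZ$ is generated by the compact objects $(S/q)\otimes V$. Indeed, on the cohomology of a module in $\IndCoh_\calZ$ which is right orthogonal to them, $q$ acts both invertibly and locally nilpotently, so the module is zero. Thus $\IndCoh_\calZ$ is the ind-completion of $\Coh_\calZ$. By Lemma~\ref{compact}, $\calD$ is the ind-completion of its compact objects. Passing to ind-completions gives the required equivalence $\calD\simeq\IndCoh_\calZ((\VV\x\VV[-1])/G)$. \qed

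\end{document}
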